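\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hg}{\mathcal H}
\newcommand{\Mg}{\mathcal M}
\newcommand{\Og}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Wave operators in $\R^2$: a short proof]
{A short proof of the $L^p$ theorem for wave operators of
two dimensional Schr\"odinger operators with threshold singularities}
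\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yajima proved that the wave operators for $-\Delta+V$ on $\R^2$ are bounded in
$L^p$ for $1<p\leq 2$, and that for $2<p<\infty$ they are bounded exactly when
there is no $p$-wave resonance. We give a short proof which needs no
classification of the threshold singularities. One Schur complement controls
the generalized eigenfunctions at low energy, and the restriction on $p$ comes
from a weighted inequality for the Hilbert transform. The proof also relaxes
the condition $\ax^\gamma V\in L^1$ from $\gamma>8$ to $\gamma>4$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $H_0=-\Delta$ in $L^2=L^2(\R^2)$, and let $V$ be a real function such that
\begin{equation}\label{V}
\ax^2V\in L^{\frac43}(\R^2),\qquad
\ax^\gamma V\in L^1(\R^2)\ \text{ for some }\gamma>4,
\end{equation}
where $\ax=(1+|x|^2)^{1/2}$. Short range scattering theory (\cite{Ag,Ku})
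applies to the form sum $H=H_0+V$. The wave operators, that is, the strong
limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0},
\]
are isometries of $L^2$ onto the absolutely continuous subspace of $H$. They
intertwine $H_0$ and $H$, so $L^p$ bounds for $W_\pm$ carry estimates for
functions of $H_0$ over to the continuous part of $H$.

Such bounds depend on the bounded solutions of $(-\Delta+V)u=0$. A solution
$u\in L^\infty(\R^2)$ is an \emph{$s$-wave resonance} if it has a non-zero
limit at infinity, and a \emph{$p$-wave resonance} if
\begin{equation}\label{pwave}
u(x)=\frac{b\cdot x}{|x|^2}+o(|x|^{-1})\quad(|x|\to\infty)
\quad\text{with } b\neq0 .
\end{equation}
As $V$ is real, it does not matter whether complex $b$ are admitted.

The following is known. If there is no non-zero bounded solution, $W_\pm$ are
bounded in $L^p$ for $1<p<\infty$ (\cite{Y99,JY}). Erdo\u{g}an, Goldberg and
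Green \cite{EGG} extended this to the cases where there are only $s$-wave
resonances or only eigenfunctions at zero. After the work \cite{CMY,Ypt} on
point interactions, Yajima \cite[Theorem 1.1]{Y} settled the general case by
proving the theorem below for $\gamma>8$.

\begin{theorem}\label{main}
Assume \eqref{V}. If $H$ has no $p$-wave resonance, then $W_\pm$ are bounded in
$L^p(\R^2)$ for every $1<p<\infty$. If $H$ has a $p$-wave resonance, then
$W_\pm$ are bounded in $L^p(\R^2)$ for $1<p\leq2$ and unbounded for every
$2<p<\infty$.
\end{theorem}

Two recent papers return to this theorem. Cheng, Miao and Yao \cite{ChMY}
settle the cases $p=1,\infty$, which we do not consider. Their oscillatory
integral estimates also reprove the positive statements when
$|V(x)|\leq C\ax^{-\sigma}$, $\sigma>8$; for \eqref{V}, $\sigma>6$ is enough.
Cheng, Soffer, Wu and Yao \cite{CSWY} study $(-\Delta)^m+V$ under stronger
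decay, and deduce unboundedness from the optimality of local decay estimates.
Like \cite{Y}, both papers distinguish several kinds of threshold singularity.

We now fix the notation and describe the proof. Complex conjugation exchanges
$W_+$ and $W_-$, so we consider $W_-$. The inner product $(\cdot,\cdot)$ of
$L^2$ is linear in the first entry,
$\hat u(\xi)=(2\pi)^{-1}\int e^{-ix\xi}u(x)dx$, and $\|m\|_{\Mg,p}$ is the norm
in $L^p$ of the Fourier multiplier $m(D)$. The space
$\Dg_\ast=\{u:\hat u\in C_0^\infty(\R^2\setminus\{0\})\}$ is dense in
$L^2\cap L^p$ for $1<p<\infty$. Fix a smooth $\chi$ equal to $1$ on $[0,1/2]$
and to $0$ on $[1,\infty)$, and put $\chi_{\leq a}(\xi)=\chi(|\xi|/a)$ and
$\chi_{>a}=1-\chi_{\leq a}$. We write $\lam=|\xi|$ and $e_\xi(x)=e^{ix\xi}$.

Let $v=|V|^{1/2}$, let $U=1$ where $V\geq0$ and $U=-1$ elsewhere, and let
$w=Uv$. We fix $0<\ep<1$ with $4+2\ep\leq\gamma$, so that
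\[
v\in L^{\frac83}(\R^2),\qquad \ax^{2+\ep}v\in L^2 .
\]
For $\Im z>0$, $G_0(z)=(H_0-z^2)^{-1}$ is convolution with
\begin{equation}\label{G}
\Gg_z(x)=\frac1{(2\pi)^2}\int_{\R^2}\frac{e^{ix\eta}\,d\eta}{|\eta|^2-z^2}
=\Hg(z|x|),\qquad \Hg=\frac i4H^{(1)}_0 ,
\end{equation}
and for $z>0$ we define it by the kernel $\Hg(z|x|)$. Set $M(z)=U+vG_0(z)v$.
For a continuous $F\colon\R^2\setminus\{0\}\to L^2$ define
\begin{equation}\label{Omega}
\Omega[F]u=\frac1{2\pi}\int_{\R^2}G_0(|\xi|)\bigl(vF(\xi)\bigr)\,\hat u(\xi)\,d\xi,
\qquad u\in\Dg_\ast .
\end{equation}
We start from the same two standard facts as \cite{Y}. First, $M(\lam)$ is
invertible in $L^2$ for every $\lam>0$ (\cite{Ag,Ku}), since $H$ has no
positive eigenvalues (\cite{KT}). Second, on $\Dg_\ast$ we have the stationary
formula (\cite{Ku})
\begin{equation}\label{stat}
W_-=1-\Omega[f],\qquad f(\xi)=M(|\xi|)^{-1}(ve_\xi).
\end{equation}
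The vector $f(\xi)$ is $w$ times the generalized eigenfunction with momentum
$\xi$. We shall estimate this vector, which is easier than expanding the
operator $M(\lam)^{-1}$.

\begin{definition}
For a Banach space valued function $X$ we write $X=\Og_2(k(\lam))$ if $X$ is
$C^2$ for small $\xi\neq0$ and satisfies there
$\|\pa_\xi^\alpha X(\xi)\|\leq Ck(\lam)\lam^{-|\alpha|}$ for $|\alpha|\leq2$.
Adapting the terms of \cite{Y}, we call $m\in C^2(\R^2\setminus\{0\})$ a
\emph{good multiplier} if $|\pa^\alpha m(\xi)|\leq C\lam^{-|\alpha|}$ for all
$\xi\neq0$ and $|\alpha|\leq2$, and we call $F$ a \emph{good producer} if
$\Omega[F]$ is bounded in $L^p$ for every $1<p<\infty$.
\end{definition}

Mikhlin's theorem (\cite{Gr}) states that $\|m\|_{\Mg,p}<\infty$ for every good
multiplier $m$ and $1<p<\infty$. In sections 2 and 3 we prove the following
criteria, in which $F(y,\xi)$ is the value of $F(\xi)$ at $y$.

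\begin{proposition}\label{funda}
\begin{enumerate}
\item Let $1<p<\infty$. If $\|F(y,\cdot)\|_{\Mg,p}\leq b(y)$ a.e.\ for some
$b\in L^2$, then $\Omega[F]$ is bounded in $L^p$. In particular, $m(\xi)\ph$ is
a good producer if $m$ is a good multiplier and $\ph\in L^2$.
\item If $F\in C^2(\R^2\setminus\{0\};L^2)$, $F=\Og_2(\lam^{3/4})$, and
$\|\pa^\alpha F(\xi)\|_2\leq C\lam^{-3/2}$ for $\lam\geq1$ and $|\alpha|\leq2$,
then $F$ is a good producer.
\item If $\ph\in L^2$, $(\ph,v)=0$, and $\xi_1m(\xi)$, $\xi_2m(\xi)$ are good
multipliers, then $\Omega[m\ph]$ is bounded in $L^p$ for $1<p<2$.
\end{enumerate}
\end{proposition}

In section 4 we deduce that $\chi_{>a}f$ is a good producer. In section 5 we
show that
\[
f(\xi)=\mu(\lam)\ph_0+\z(\xi)+\Og_2(\lam^{3/4}).
\]
Here $\mu=\Og_2(1)$ is a scalar, $\ph_0\in L^2$ is fixed, and $\z(\xi)$ lies in
a fixed finite dimensional space orthogonal to $v$. We always have
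$\z=\Og_2(\lam^{-1})$, and $\z=\Og_2(1)$ if there is no $p$-wave resonance.
This gives the positive statements. A $p$-wave resonance forces
$\|f(\xi)\|_2\geq c/(\lam|\log\lam|)$ in a sector, which gives the negative one.

Several ideas are borrowed. The operator $K$ of section 2, its relation to the
Hilbert transform, and the factorization of wave operators into $K$ and
multipliers are due to Cornean, Michelangeli and Yajima \cite{CMY}. The
superposition argument for Proposition \ref{funda}\,(1), the treatment of the
Born terms, and the use of the Hausdorff--Young inequality for unboundedness
come from \cite{Y}. Power weights for the Hilbert transform were used for wave
operators in higher dimensions in \cite{Y16}. The device of adding a projection
before inverting, and the description of resonances in Lemma \ref{res}, are
those of Jensen and Nenciu \cite{JN}.

The main savings are the following two. Lemmas \ref{R}--\ref{dec} replace the
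iterated inversion of $M(\lam)$ and the four cases to which it leads in
\cite{Y}. The gradient estimate of Lemma \ref{K}\,(2) replaces the frequency
decompositions and kernel estimates used in \cite{Ypt,Y} for $1<p<2$. No
result of these two papers is assumed.

\section{Preparatory estimates}

Let $g(z)=-\frac1{2\pi}\log\frac z2+\frac i4-\frac{\gamma_0}{2\pi}$, where
$\gamma_0$ is Euler's constant, and define $\rho$ by
\begin{equation}\label{H1}
\Hg(z)=g(z)-\frac{z^2}4\Bigl(g(z)+\frac1{2\pi}\Bigr)+\rho(z).
\end{equation}
For $0\leq\arg z\leq\pi/2$ and $j\geq0$, the series and the asymptotic
expansion of the Hankel function (\cite[\S\S9.1, 9.2]{AS}) give
\begin{equation}\label{H2}
\begin{aligned}
|\rho^{(j)}(z)|&\leq C_j|z|^{3-j} &&(0<|z|\leq1),\\
|\Hg^{(j)}(z)|&\leq C_j|z|^{-1/2}e^{-\Im z} &&(|z|\geq1).
\end{aligned}
\end{equation}
Both lemmas of this section use the symmetry of $\Hg(|x||\xi|)$ in $x$ and
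$\xi$, which allows us to read \eqref{G} with $\xi$ as the space variable.
The first is deduced in \cite{Y} from Peral's theorem \cite{Pe}, but
interpolation suffices.

\begin{lemma}\label{Hmult}
For $a>0$, $1<p<\infty$ and all $r>0$,
\[
\|\chi_{>a}(\xi)\Hg(r|\xi|)\|_{\Mg,p}\leq C_{a,p}(1+|\log r|).
\]
\end{lemma}

\begin{proof}
For $0<\theta=\arg z\leq\pi/2$ put
\[
n_z(\xi)=z\pa_z\Gg_z(\xi)=z|\xi|\Hg'(z|\xi|)
=\frac1{(2\pi)^2}\int_{\R^2}\frac{2z^2e^{ix\xi}\,dx}{(|x|^2-z^2)^2}.
\]
By dilation, $\|n_z\|_{\Mg,p}$ does not depend on $|z|$. The last two
expressions and \eqref{H1}, \eqref{H2} give
\begin{align*}
\|n_z\|_{\Mg,1}&\leq C\int_0^\infty\frac{ds}{|s-e^{2i\theta}|^2}\leq C\theta^{-1},\\
\|n_z\|_{\Mg,2}&\leq C\sup_{t>0}\,(1+t^{1/2}e^{-t\sin\theta})\leq C\theta^{-1/2}.
\end{align*}
By interpolation and duality,
$\|n_z\|_{\Mg,p}\leq C\theta^{-\frac12-|\frac1p-\frac12|}$, which is integrable
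in $\theta$. Integrate $n_z\,dz/z$ along the circular arc from $r$ to $ir$ and
then along the segment from $ir$ to $i$. This yields
$\|\Gg_r-\Gg_i\|_{\Mg,p}\leq C_p(1+|\log r|)$. Finally, $\chi_{>a}$ is a good
multiplier and $\chi_{>a}\Gg_i$ is a Schwartz function.
\end{proof}

If $\hat u$ is bounded and has compact support in $\R^2\setminus\{0\}$, define
\[
Ku(x)=\frac1{2\pi}\int_{\R^2}\Hg(|x||\xi|)\hat u(\xi)\,d\xi,\qquad x\neq0 .
\]
We use the weighted inequality for the Hilbert transform in the following form
(\cite{HMW,Gr}). For $\phi\in L^2(\R)$ the limit
$\mathcal C\phi(t)=\lim_{\delta\downarrow0}\int\phi(s)(s-t-i\delta)^{-1}ds$
exists a.e., and for $1<p<\infty$ and $-1<\beta<p-1$,
\begin{equation}\label{Hilb}
\int_\R|\mathcal C\phi(t)|^p|t|^\beta dt\leq C\int_\R|\phi(t)|^p|t|^\beta dt .
\end{equation}

\begin{lemma}\label{K}
\begin{enumerate}
\item $\||x|^{-\sigma}Ku\|_p\leq C\||x|^{-\sigma}u\|_p$ for $1<p<\infty$ and
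$0\leq\sigma<2/p$.
\item $\|\nabla Ku\|_p\leq C\|\nabla u\|_p$ for $1<p<2$ and
$\hat u\in C_0^1(\R^2\setminus\{0\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi(s)$ be the mean of $u$ over the circle $|y|^2=s$, and let
$\phi(s)=0$ for $s<0$. For $\Im z>0$, \eqref{G} and Parseval's identity give
\[
\frac1{2\pi}\int\Gg_z(\xi)\hat u(\xi)\,d\xi
=\frac1{(2\pi)^2}\int\frac{u(y)\,dy}{|y|^2-z^2}
=\frac1{4\pi}\int\frac{\phi(s)\,ds}{s-z^2}.
\]
Taking $z^2=|x|^2+i\delta$ and $\delta\downarrow0$, we obtain
$Ku(x)=(4\pi)^{-1}\mathcal C\phi(|x|^2)$. Now apply \eqref{Hilb} with
$\beta=-\sigma p/2$, and then H\"older's inequality on each circle.

(2) The function $Ku$ is radial and smooth for $x\neq0$, and its gradient is
$O(|x|^{-1})$ near $0$. Hence $Ku\in W^{1,1}_{\rm loc}(\R^2)$. The operators
$x\cdot\nabla_x$ and $\xi\cdot\nabla_\xi$ agree on $\Hg(|x||\xi|)$, and
$-\operatorname{div}(\xi\hat u)$ is the Fourier transform of $x\cdot\nabla u$.
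Integration by parts therefore gives $x\cdot\nabla Ku=K(x\cdot\nabla u)$. Since
$Ku$ is radial and $p<2$, statement (1) with $\sigma=1$ yields
\[
\|\nabla Ku\|_p=\||x|^{-1}K(x\cdot\nabla u)\|_p
\leq C\||x|^{-1}x\cdot\nabla u\|_p\leq C\|\nabla u\|_p.\qedhere
\]
\end{proof}

\section{Integral estimates}

\begin{proof}[Proof of Proposition \ref{funda}]
We have $|\Hg(t)|\leq Ct^{-1/2}$ for $t>0$, and $v(y)F(y,\xi)\hat u(\xi)$ is
integrable on $\R^4$. The double integral in \eqref{Omega} thus converges
absolutely for a.e.\ $x$, as one sees by integrating over $x$ in a ball.
Integrating first in $\xi$, we get
\begin{equation}\label{super}
\Omega[F]u(x)=\int_{\R^2}v(y)\,\bigl(KF(y,D)u\bigr)(x-y)\,dy .
\end{equation}

(1) Minkowski's inequality and Lemma \ref{K}\,(1) with $\sigma=0$ bound the
$L^p$ norm of \eqref{super} by $C\|v\|_2\|b\|_2\|u\|_p$.

(2) For a scalar function $m$, the inequalities of H\"older and
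Hausdorff--Young give the classical Bernstein type estimate
\[
\|m\|_{\Mg,p}\leq\|\hat m\|_1\leq C\|\ax^2\hat m\|_3\leq C\|(1-\Delta)m\|_{3/2}.
\]
Let $\Phi=(1-\Delta_\xi)F$ for $\xi\neq0$. Then $\|\Phi(\xi)\|_2$ is
$O(\lam^{-5/4})$ at zero and $O(\lam^{-3/2})$ at infinity, so
$\Phi\in L^{3/2}(\R^2;L^2)$. The boundary terms on $|\xi|=\delta$ in Green's
formula are $O(\delta^{3/4})$, so $\Phi=(1-\Delta_\xi)F$ holds on $\R^2$ in the
sense of distributions. Using a countable dense set of test functions, we get
$\Phi(y,\cdot)=(1-\Delta)F(y,\cdot)$ for a.e.\ $y$. Hence (1) applies with
$b(y)=C\|\Phi(y,\cdot)\|_{3/2}$, which is in $L^2$ by Minkowski's inequality
because $3/2\leq2$.

(3) Put $k=Km(D)u$. Since $\int v\ph\,dy=0$, \eqref{super} becomes
\[
\Omega[m\ph]u(x)=\int_{\R^2}v(y)\ph(y)\bigl(k(x-y)-k(x)\bigr)dy .
\]
Its $L^p$ norm is at most $\||y|v\ph\|_1\|\nabla k\|_p$. By Lemma \ref{K}\,(2)
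and Mikhlin's theorem, $\|\nabla k\|_p\leq C\|\nabla m(D)u\|_p\leq C\|u\|_p$.
\end{proof}

\section{High energy estimate}

\begin{proposition}\label{high}
For every $a>0$, $\chi_{>a}f$ is a good producer.
\end{proposition}

\begin{proof}
By \eqref{H1} and \eqref{H2},
\[
|\pa_\lam^j\Hg(\lam r)|\leq C_a\lam^{-1/2}(r^{-1/2}+r^{3/2})
\qquad(\lam\geq a/4,\ r>0,\ j\leq2).
\]
By \eqref{V} and the Hardy--Littlewood--Sobolev inequality for $L^{4/3}(\R^2)$,
\begin{equation}\label{HS}
\iint|V(x)|\bigl(|x-y|^{-1}+|x-y|^3\bigr)|V(y)|\,dxdy<\infty .
\end{equation}
Hence $\Gamma(\lam)=wG_0(\lam)v$ is $C^2$ in the Hilbert--Schmidt norm, and
$\|\Gamma^{(j)}(\lam)\|\leq C\lam^{-1/2}$ for $\lam\geq a/4$ and $j\leq2$. It
follows that $M(\lam)^{-1}=(1+\Gamma(\lam))^{-1}U$ and its first two
derivatives are bounded for $\lam\geq a/4$. The same holds for $f$, because
$\ax^2v\in L^2$. Iterating the equation
\begin{equation}\label{LS}
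f(\xi)=we_\xi-\Gamma(\lam)f(\xi),
\end{equation}
we obtain
\[
\chi_{>a}f=F_0-F_1+F_2-\chi_{>a}\Gamma^3f,\qquad
F_n=\chi_{>a}\Gamma^nwe_\xi .
\]
The last term is a good producer by Proposition \ref{funda}\,(2). As
$\chi_{>a/2}=1$ on the support of $\chi_{>a}$, $F_n(y_0,\xi)$ equals
\[
w(y_0)\chi_{>a}(\xi)\int e^{iy_n\xi}\prod_{k=1}^n
\Bigl(\chi_{>a/2}(\xi)\Hg(|y_{k-1}-y_k||\xi|)V(y_k)\Bigr)dy_1\cdots dy_n ,
\]
with no integration if $n=0$. Lemma \ref{Hmult} then gives
$\|F_n(y,\cdot)\|_{\Mg,p}\leq C(L^nv)(y)$, where $L$ has the kernel
$v(x)(1+|\log|x-y||)v(y)$. By \eqref{HS}, $L$ is a Hilbert--Schmidt operator.
So $L^nv\in L^2$, and Proposition \ref{funda}\,(1) applies to $F_n$.
\end{proof}

\section{Low energy estimate}

\subsection{Resonances}

Let $N_0$ be convolution with $-\frac1{2\pi}\log|x|$, and put
\[
T_0=U+vN_0v,\qquad E=\{\ph\in L^2:\ T_0\ph=0,\ (\ph,v)=0\}.
\]
By \eqref{HS}, $T_0$ is a selfadjoint compact perturbation of $U$, so
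$\dim E<\infty$. Let $S$ be the orthogonal projection onto $E$; it is called
$S_2$ in \cite{Y}. We have $Sv=0$. The case $E=\{0\}$ is included in all that
follows.

\begin{lemma}\label{res}
$H$ has no $p$-wave resonance if and only if $S(x_1v)=S(x_2v)=0$.
\end{lemma}

\begin{proof}
For $|x|\geq3$ and all $y\neq x$,
\[
\Bigl|\log\frac{|x-y|}{|x|}+\frac{x\cdot y}{|x|^2}\Bigr|
\leq C\frac{|y|^2}{|x|^2}\log|x|+\log_+\frac1{|x-y|}.
\]
For $|y|\leq|x|/2$ this follows from Taylor's formula. For $|y|>|x|/2$, note
that the logarithm on the left lies between $-\log|x|-\log_+|x-y|^{-1}$ and
$|y|/|x|$. Consequently, if $\ax^2\phi\in L^1$ and $\phi\in L^q$ for some
$q>1$, then $N_0\phi$, which is locally bounded, satisfies as $|x|\to\infty$
\begin{multline}\label{N0}
N_0\phi(x)=-\frac{\log|x|}{2\pi}\int\phi\,dy
+\frac{x}{2\pi|x|^2}\cdot\int y\phi\,dy\\
+O\bigl(|x|^{-2}\log|x|+\|\phi\|_{L^q(|y-x|<1)}\bigr).
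\end{multline}
If $\phi=Vu$ with $u\in L^\infty$, we may take $q=4/3$, and by \eqref{V} the
error is $O(|x|^{-2}\log|x|)$.

Let $u$ be a $p$-wave resonance. Then $u+N_0Vu$ is harmonic and $O(\log|x|)$,
hence constant. Comparison of \eqref{pwave} with \eqref{N0} shows that
$\int Vu\,dy=0$, that the constant is zero, and that $\int yVu\,dy=-2\pi b$.
Thus $\ph=wu$ belongs to $E$ and $\int yv\ph\,dy\neq0$.

Conversely, let $\ph\in E$ and $\int yv\ph\,dy\neq0$. Since $v\ph\in L^{8/7}$
and $\int v\ph\,dy=0$, \eqref{N0} shows that $u=-N_0v\ph$ is bounded. The
equation $T_0\ph=0$ means that $\ph=wu$. Hence $\Delta u=v\ph=Vu$, and
\eqref{N0} for $\phi=Vu$ gives \eqref{pwave}.
\end{proof}

\subsection{Preliminaries}

From now on $\lam>0$ is small and $\ell=|\log\lam|$. Leibniz' rule gives
$\Og_2(k_1)\Og_2(k_2)=\Og_2(k_1k_2)$. The formula
$\pa X^{-1}=-X^{-1}(\pa X)X^{-1}$ gives the following rule for $C^2$ functions
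$X$, which need not be bounded themselves:
\begin{equation}\label{inv}
\begin{gathered}
\text{if $\|X^{-1}\|\leq C$ and $\|\pa^\alpha X\|\leq C\lam^{-|\alpha|}$
for $|\alpha|=1,2$,}\\
\text{then $X^{-1}=\Og_2(1)$.}
\end{gathered}
\end{equation}
Since $\ax^2v\in L^2$, Taylor's formula shows that, in $L^2$,
\begin{equation}\label{taylor}
ve_\xi=v+i(\xi\cdot x)v+\Og_2(\lam^2)=v+\Og_2(\lam).
\end{equation}

Let $P\ph=(\ph,v)v$. Let $B_1$ and $B_2$ be the selfadjoint Hilbert--Schmidt
operators with the kernels
\[
-\tfrac14v(x)|x-y|^2v(y),\qquad
\tfrac1{8\pi}v(x)|x-y|^2(\log|x-y|-1)v(y).
\]
By \eqref{H1} and \eqref{H2}, $|\rho^{(j)}(z)|\leq C|z|^{2+\ep-j}$ for $j\leq2$
in the whole quadrant $0\leq\arg z\leq\pi/2$. We also have
$g(zr)=g(z)-\frac1{2\pi}\log r$ and $\ax^{2+\ep}v\in L^2$. Therefore, both for
$z=\lam$ and for $z=i\lam$,
\begin{equation}\label{M}
\begin{gathered}
M(z)=A(z)+M_0(z),\qquad A(z)=T_0+g(z)P,\\
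M_0(z)=z^2\bigl(g(z)B_1+B_2\bigr)+\Og_2(\lam^{2+\ep})=\Og_2(\lam^2\ell).
\end{gathered}
\end{equation}
The definition of $E$ gives $AS=SA=0$, so that
\begin{equation}\label{MS}
MS=M_0S,\qquad SM=SM_0 .
\end{equation}

\subsection{Threshold analysis}

We first solve $Mf=ve_\xi$ with $M+S$ in place of $M$.

\begin{lemma}\label{R}
The inverse $R(\lam)=(M(\lam)+S)^{-1}$ exists and is $\Og_2(\ell)$. There are
$\ph_0\in L^2$ and a scalar $\mu(\lam)=\Og_2(1)$ such that $h(\xi)=R(\lam)ve_\xi$
satisfies
\begin{equation}\label{h}
h=\mu\ph_0+\Og_2(\lam\ell),\qquad g(\lam)(h,v)=\Og_2(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $(A(1)+S)\ph=0$. Applying $S$ gives $S\ph=0$. Then
$0=\Im(A(1)\ph,\ph)=\frac14|(\ph,v)|^2$, and so $T_0\ph=0$. Thus $\ph\in E$ and
$\ph=S\ph=0$. As $A(1)+S$ is a compact perturbation of $U$, it has a bounded
inverse $J$. Put
\[
\ph_0=Jv,\qquad\kappa=(Jv,v),\qquad
s=g(\lam)-g(1)=\frac\ell{2\pi},\qquad\mu=\frac1{1+\kappa s}.
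\]
Whether or not $\kappa$ vanishes, $\mu$ is bounded for small $\lam$, and
$\mu=\Og_2(1)$ by \eqref{inv}. The rank one perturbation
$A(\lam)+S=J^{-1}+sP$ has the inverse
\[
Q=J-s\mu JPJ=\Og_2(\ell),\qquad\text{and}\qquad Qv=\mu\ph_0 .
\]
Since $QM_0=\Og_2(\lam^2\ell^2)$, we obtain $R=(1+QM_0)^{-1}Q=\Og_2(\ell)$ and
$R-Q=-RM_0Q=\Og_2(\lam^2\ell^3)$. With \eqref{taylor}, this proves the first
formula in \eqref{h}. The second follows from the first, because
\[
g(\lam)(\mu\ph_0,v)=(g(1)+s)\kappa\mu=g(1)\kappa\mu+1-\mu=\Og_2(1).\qedhere
\]
\end{proof}

Next we invert the Schur complement on $E$. Its real part is positive, so there
is no need to separate resonances from eigenfunctions. The computation at
negative energy below adapts the one used for zero energy eigenfunctions in
\cite{JN,EG}.

\begin{lemma}\label{B}
The operator $B(\lam)=\lam^{-2}S(M_0-M_0RM_0)(\lam)S$ is invertible in $E$, and
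$B(\lam)^{-1}=\Og_2(1)$.
\end{lemma}

\begin{proof}
By \eqref{M} and Lemma \ref{R},
\[
B(\lam)=S\bigl(g(\lam)B_1+B_2\bigr)S+\Og_2(\lam^\ep).
\]
Its derivatives satisfy the condition in \eqref{inv}, so it suffices to prove
$\Re(B(\lam)\ph,\ph)\geq c>0$ for unit vectors $\ph\in E$. Since
$\Re g(\lam)=g(i\lam)$, \eqref{M} and \eqref{MS} give, uniformly in $\ph$,
\[
\Re(B(\lam)\ph,\ph)=-\lam^{-2}(M(i\lam)\ph,\ph)+O(\lam^\ep).
\]
They also give $(M(i\delta)\ph,\ph)\to0$ as $\delta\downarrow0$. As
$v\ph\in L^{8/7}\subset H^{-1}(\R^2)$, Parseval's identity and monotone
convergence yield, for $\lam\leq1$,
\begin{align*}
-\lam^{-2}(M(i\lam)\ph,\ph)
&=\lam^{-2}\lim_{\delta\downarrow0}\bigl((M(i\delta)-M(i\lam))\ph,\ph\bigr)\\
&=\int\frac{|\widehat{v\ph}(\eta)|^2\,d\eta}{|\eta|^2(|\eta|^2+\lam^2)}
\geq\int\frac{|\widehat{v\ph}(\eta)|^2\,d\eta}{(1+|\eta|^2)^2}.
\end{align*}
The last integral is not zero, because $v\ph=0$ and $T_0\ph=0$ would imply
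$U\ph=0$. It therefore has a positive minimum on the unit sphere of $E$.
\end{proof}

\begin{lemma}\label{dec}
Let $\z(\xi)=Sf(\xi)$. Then
\begin{equation}\label{f}
f=\mu\ph_0+\z+\Og_2(\lam^{3/4}),\qquad \z=\Og_2(\lam^{-1}).
\end{equation}
If $H$ has no $p$-wave resonance, then $\z=\Og_2(1)$.
\end{lemma}

\begin{proof}
By \eqref{MS}, the equation $Mf=ve_\xi$ implies
$(M+S)(f-\z)=ve_\xi-M_0\z$ and $SM_0f=S(ve_\xi)$. Solving the first of these
for $f$ and inserting the result into the second, we find
\begin{equation}\label{schur}
f=h+\z-RM_0\z,\qquad \lam^2B\z=S(ve_\xi)-SM_0h .
\end{equation}
Here $S(ve_\xi)=\Og_2(\lam)$ by \eqref{taylor} and $Sv=0$, while
$SM_0h=\Og_2(\lam^2\ell)$. Lemma \ref{B} gives $\z=\Og_2(\lam^{-1})$. Hence
$RM_0\z=\Og_2(\lam\ell^2)$, and \eqref{f} follows from \eqref{h}.

If there is no $p$-wave resonance, then $S$ annihilates $v$, $x_1v$ and $x_2v$
by Lemma \ref{res}. So $S(ve_\xi)=\Og_2(\lam^2)$. Expanding $|x-y|^2$, we also
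get $SB_1h=-\frac14(h,v)S(|x|^2v)$. Thus, by \eqref{M} and \eqref{h},
\[
SM_0h=-\tfrac14\lam^2g(\lam)(h,v)\,S(|x|^2v)+\Og_2(\lam^2)=\Og_2(\lam^2).
\]
Now \eqref{schur} and Lemma \ref{B} give $\z=\Og_2(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}. Positive result}

Take $a>0$ so small that Lemmas \ref{R}--\ref{dec} hold for $0<\lam<2a$. By
Proposition \ref{high}, \eqref{f} and Proposition \ref{funda}\,(1), (2), the
function $f-\chi_{\leq a}\z$ is a good producer. With an orthonormal basis
$\ph_1,\dots,\ph_n$ of $E$, write
\[
\chi_{\leq a}(\xi)\z(\xi)=\sum_{k=1}^nm_k(\xi)\ph_k .
\]
If there is no $p$-wave resonance, the $m_k$ are good multipliers by Lemma
\ref{dec}. Proposition \ref{funda}\,(1) and \eqref{stat} then show that $W_-$
is bounded in $L^p$ for $1<p<\infty$. In any case, the $\xi_jm_k$ are good
multipliers and $(\ph_k,v)=0$, so $W_-$ is bounded in $L^p$ for $1<p<2$ by
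Proposition \ref{funda}\,(3). For $p=2$ it is an isometry.

\subsection{Proof of Theorem \ref{main}. Negative result}

Suppose that $W_-$ is bounded in $L^p$ for some $2<p<\infty$, and let
$q=p/(p-1)$. We must show that there is no $p$-wave resonance. By \eqref{stat}
and \eqref{LS}, for $u\in\Dg_\ast$ and $\ph\in C_0^\infty(\R^2)$,
\[
(W_-u,w\ph)=\frac1{2\pi}\int_{\R^2}(f(\xi),\ph)\,\hat u(\xi)\,d\xi .
\]
Since $w\ph\in L^1\cap L^2\subset L^q$, the left side equals $\int u\bar k\,dx$
for some $k\in L^q$. Hence $(f(\xi),\ph)=2\pi\overline{\hat k(\xi)}$ a.e., and
this function is in $L^p$ by the Hausdorff--Young inequality.

By \eqref{f}, $f-\z$ is bounded for $\lam<a$, so $(\z(\xi),\ph)$ is in
$L^p(\{\lam<a\})$. The vectors $S\ph$, $\ph\in C_0^\infty(\R^2)$, form a dense
subspace of the finite dimensional space $E$, and hence all of $E$. Thus every
component of $\z$ is in $L^p(\{\lam<a\})$, and
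\begin{equation}\label{Lp}
\int_{|\xi|<a}\|f(\xi)\|_2^p\,d\xi<\infty .
\end{equation}
On the other hand, $S(ve_\xi)=SM_0f$, \eqref{taylor} and \eqref{M} give
\[
\|\xi_1S(x_1v)+\xi_2S(x_2v)\|_2\leq C\lam^2\ell\,\|f(\xi)\|_2+C\lam^2 .
\]
If there were a $p$-wave resonance, Lemma \ref{res} would make the left side at
least $c\lam$, $c>0$, in an open sector with vertex at $0$. For small $\lam$ we
would have $\|f(\xi)\|_2\geq c'(\lam\ell)^{-1}$ in that sector. This contradicts
\eqref{Lp}, because $\lam^{1-p}|\log\lam|^{-p}$ is not integrable at $\lam=0$
when $p>2$. The theorem is proved. \qed

\end{document}
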